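# A short proof that the GHKK superpotential of SL(n+1)/U counts holomorphic disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Kim proved that the Gross–Hacking–Keel–Kontsevich (GHKK) superpotential of the basic affine space, in the chart of a reduced word, is the disk potential of a torus lifted from the flag variety. His theorem assumes that the torus in the flag variety has the expected potential. We give a short proof. Disks are lifted by the Schwarz formula, and the class of a lift is read off from its intersections with $2n$ Schubert divisors. A supplement shows that Kim's hypothesis on the potential holds for every reduced word.

## 1. Statements

### Setting

Let $G=\mathrm{SL}_{n+1}(\mathbb C)$, $X=G/B$ and $m=\dim_{\mathbb C}X$. Embed $P=G/U$ in $\prod_{i=1}^n(\wedge^i\mathbb C^{n+1}\setminus 0)$ by $\xi_i=ge_1\wedge\dots\wedge ge_i$. The projection $q:P\to X$ is the quotient by the group $(\mathbb C^*)^n$ that rescales the $\xi_i$.

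The level set $S=\{\pi|\xi_i|^2=2\text{ for all }i\}\subset P$ is a principal $T$-bundle over $X$, where $T=(S^1)^n$. On $S$ the standard symplectic form equals $q^*\omega$, where $\omega$ is the invariant Kähler form in the class $c_1(X)$. Let $N\subset X$ be a monotone Lagrangian torus, so that the Maslov index on $\pi_2(X,N)$ is twice the area. Its lift is the Lagrangian
$$L=S\cap q^{-1}(N).$$

For a class $\beta$ of Maslov index two, let $\mathcal M(\beta)$ be the space of holomorphic maps $u:(D,\partial D)\to(X,N)$ in the class $\beta$, modulo the group $\mathrm{Aut}(D,1)$. Let $n_\beta$ be the degree of the evaluation map $u\mapsto u(1)$. The disk potential is
$$W_N(z)=\sum_\beta n_\beta z^{\partial\beta},$$
and $W_L$ is defined in the same way.

We keep the conventions of [K1, §2]. Regularity of the disks of Maslov index two is part of the definition of the potential. The spin structure on $L$ is induced by that of $N$ and the constant framing of the $T$-orbits.

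We use two standard facts about monotone tori [EP, Au]. First, $\mathcal M(\beta)$ is compact, since $X$ has minimal Chern number two. Second, $n_\beta$ does not depend on the compatible almost complex structure. In particular, if $n_\beta\ne0$, then $\beta$ has a holomorphic representative for every such structure.

**Theorem A** ([K1, Theorem 4.3]). *Suppose that $L$ is a torus. Choose $\beta_1,\dots,\beta_m\in\pi_2(X,N)$ whose boundaries form a basis of $\pi_1(N)$. For each class $\beta$, define $\mathbf a\in\mathbb Z^n$ and $\mathbf b\in\mathbb Z^m$ by*
$$\beta+\sum_j b_j\beta_j=\sum_i a_i[X_{s_i}],$$
*where the $X_{s_i}$ are the Schubert curves. Then*
$$W_L(y)=\sum_\beta n_\beta\,y^{(-\mathbf a,-\mathbf b)}.$$
*Here the basis of $\pi_1(L)$ consists of the negatively oriented coordinate circles $\sigma_1,\dots,\sigma_n$ of $T$ and the boundaries of the lifts of $\beta_1,\dots,\beta_m$.*

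### The main theorem

Fix a reduced word $\mathbf i$ for the longest permutation. Its wiring diagram has $n$ columns of chambers. Label the top chambers $\underline1,\dots,\underline n$, and label the chamber just below the $j$-th crossing by $j\in\{1,\dots,m\}$. Define the following vectors.

- Let $\mathbf 1_i\in\mathbb Z^{n+m}$ be the indicator vector of column $i$. Let $c_i\in\mathbb Z^m$ be the unit vector of its bottom chamber, and put $c=\sum_i c_i$.
- For a rigorous path $\gamma$ [GP], let $v_\gamma\in\mathbb Z^m$ be the indicator vector of the chambers it encloses. We need only that $\gamma$ is a simple path along the wires joining two adjacent bottom endpoints. It therefore encloses exactly one bottom chamber.
- An ascending array $r$ is a nonempty lower segment of a column that omits the top chamber. Let $v_r\in\mathbb Z^m$ be minus its indicator vector, and let $i(r)$ be its column. The complementary descending array has indicator vector $v_r+\mathbf 1_{i(r)}$.

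These definitions give
$$\langle v_\gamma,c_i\rangle\ge0,\qquad \langle v_\gamma,c\rangle=1,\qquad \langle v_r,c_i\rangle=-\delta_{i,i(r)}.\tag{1}$$

By Magee [Ma] and Bossinger–Fourier [BF], the superpotential of [GHKK] in the chart of $\mathbf i$ is
$$W_{\mathbf i}(x)=\sum_\gamma x^{-v_\gamma}+\sum_r x^{-v_r-\mathbf 1_{i(r)}}.$$

Cho, Kim, Kim and Park [CKKP] associate with $\mathbf i$ a monotone Lagrangian torus $N_{\mathbf i}\subset X$. We recall its definition in §3.1.

**Theorem B** ([K1, Proposition 5.6 and Theorem 5.9]). *The lift $L_{\mathbf i}$ of $N_{\mathbf i}$ is a monotone Lagrangian torus. If*
$$W_{N_{\mathbf i}}(z)=\sum_\gamma z^{v_\gamma}+\sum_r z^{v_r},\tag{H}$$
*then $W_{L_{\mathbf i}}=W_{\mathbf i}$ in a suitable basis of $\pi_1(L_{\mathbf i})$.*

### Previous work and what is new

The only earlier proof of these theorems that I know is Kim's. It has three layers.

1. Disks are lifted by the correspondence for reductive groups in [K2], which uses Donaldson's solution of the Dirichlet problem for the Hermitian–Yang–Mills equation.
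2. Their boundary classes are found by a "boundary lifting lemma". This embeds $P$ in an associated vector bundle, caps off the disks, and evaluates Thom classes.
3. For Theorem B, the capped spheres are identified case by case. This uses two results of [CKLP1]: the non-redundancy of the string inequalities and the existence of a triangular system of rigorous paths.

The proof in §§2–3 uses none of these tools. The first layer becomes a scalar $\bar\partial$-equation. The second becomes the fact that $SU(n+1)$ is 2-connected. The third becomes the two linear identities (5), which show that a contributing class is determined by its boundary. In particular, we need not identify the contributing classes with toric basic classes.

Lifting disks by a scalar boundary value problem is an old idea; see [CO, BK]. Studying disks of Maslov index two through an anticanonical divisor follows Auroux [Au].

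Hypothesis (H) was known for the standard word [NNU] and for words with small indices [CKLP2], in both cases through small toric resolutions. Our method also gives the following, which is not needed for Theorems A and B.

**Theorem C.** *With the standard spin structure on $N_{\mathbf i}$, hypothesis* (H) *holds for every reduced word $\mathbf i$.*

## 2. Proof of Theorem A

**Classes.** The space $P$ deformation retracts onto $S$, and $L$ is the full preimage of $N$ in the bundle $S\to X$. Hence $q_*:\pi_2(P,L)\to\pi_2(X,N)$ is an isomorphism, and it preserves area. Write $\tilde\beta=q_*^{-1}\beta$.

Since $U$ is contractible, $P$ is homotopy equivalent to $SU(n+1)$. Thus $\pi_1(P)=\pi_2(P)=0$, and
$$\delta:\pi_2(X,N)\longrightarrow\pi_1(L),\qquad\beta\longmapsto\partial\tilde\beta,$$
is an isomorphism.

Over the line $X_{s_i}$, the bundle $S$ is the Hopf bundle in the $i$-th factor and is trivial in the others. So $\delta[X_{s_i}]$ is the positively oriented $i$-th circle, which is $-\sigma_i$. The classes $[X_{s_i}]$ and $\beta_j$ form a basis of $\pi_2(X,N)$. Hence the $\sigma_i$ and $\delta\beta_j$ form a basis of $\pi_1(L)$, and
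$$\delta\beta=-\sum_i a_i\sigma_i-\sum_j b_j\,\delta\beta_j .$$
It remains to prove that $n_{\tilde\beta}=n_\beta$.

**Disks.** We use one analytic fact.

> $(\ast)$ For each smooth $(0,1)$-form $\alpha$ on the closed disk, there is exactly one smooth function $g$ with $\bar\partial g=\alpha$, $\operatorname{Re}g|_{\partial D}=0$ and $g(1)=0$. It depends continuously on $\alpha$.

To see this, take any solution of $\bar\partial g=\alpha$ and subtract a holomorphic function with the same real part on $\partial D$. The Schwarz formula provides such a function, and it is unique up to an imaginary constant.

Let $u$ be a holomorphic disk with boundary on $N$, and let $\eta\in L$ lie over $u(1)$. Choose a smooth lift $\xi:D\to S$ with $\xi(1)=\eta$. Since $u$ is holomorphic, $\bar\partial\xi_i=\alpha_i\xi_i$ for scalar $(0,1)$-forms $\alpha_i$.

Every lift of $u$ to $P$ sending $1$ to $\eta$ is uniquely of the form $(e^{g_i}\xi_i)_i$ with $g_i(1)=0$. It is holomorphic exactly when $\bar\partial g_i=-\alpha_i$. It has boundary on $L$ exactly when $\operatorname{Re}g_i|_{\partial D}=0$. By $(\ast)$, exactly one lift $\tilde u$ has both properties. Therefore
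$$\mathcal M(\tilde\beta)\cong\mathcal M(\beta)\times_N L,$$
and in particular $\mathcal M(\tilde\beta)$ is compact.

**Index, regularity and signs.** The $(\mathbb C^*)^n$-action gives an exact sequence of bundle pairs over $(D,\partial D)$:
$$0\to(\mathbb C^n,i\mathbb R^n)\to(\tilde u^*TP,\tilde u^*TL)\to(u^*TX,u^*TN)\to0.$$
This sequence exists for all smooth disks, so $q_*$ preserves the Maslov index and $L$ is monotone. Also $P$ contains no nonconstant holomorphic spheres. Hence there are no nodal disks of index two.

For holomorphic disks the sequence commutes with the $\bar\partial$-operators. The first operator is onto by $(\ast)$, so $\tilde u$ is regular if and only if $u$ is.

Now restrict the three operators to sections vanishing at $1$. By $(\ast)$ the first becomes bijective, so $dq$ identifies the kernels and cokernels of the other two. Thus evaluation is a local diffeomorphism at $\tilde u$ if and only if it is one at $u$.

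In that case, the local degree compares the spin orientation of the two-dimensional kernel with the orientation of $\mathrm{Aut}(D,1)$. The spin orientation is preserved when the operator is deformed to a direct sum and a trivial summand with its constant framing is removed [FOOO, Chapter 8]. So the local degrees agree. Hence $n_{\tilde\beta}=n_\beta$, and
$$W_L(y)=\sum_\beta n_\beta\,y^{\delta\beta}.\tag{2}$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. The definition of $N=N_{\mathbf i}$

This subsection recalls the construction from [An, HK, FO, CKKP].

Let $p_i$ and $p_i'$ be the first and last Plücker coordinates of $\xi_i$. The seed of $\mathbf i$ defines a valuation $v:\mathbb C(X)^\times\to\mathbb Z^m$ that sends the cluster variable of each chamber to the unit vector of that chamber. The variable of the bottom chamber of column $i$ is $p_i'/p_i$, so
$$v(p_i'/p_i)=c_i.$$

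A section $f$ of $K_X^{-k}$ is a polynomial of degree $2k$ in each $\xi_i$, and we put $v(f)=v(f/\prod_i p_i^{2k})$. The Newton–Okounkov body of $K_X^{-1}$ is the string polytope in chamber coordinates:¹
$$\Delta=\{a\in\mathbb R^m:\ \langle v_\gamma,a\rangle\ge0,\ \ \langle v_r,a\rangle\ge-2\ \text{ for all }\gamma,r\}.$$
By (1), the point $c$ has lattice distance one from each of these hyperplanes. It is the center of $\Delta$.

Fix a sufficiently divisible $k$. Choose an orthonormal basis $(f_a)$ of $H^0(X,K_X^{-k})$, indexed by the lattice points $a$ of $k\Delta$, with $v(f_a)=a$. Choose an integral linear form $\ell$ that induces the order of the valuation on a sufficiently large finite set containing these points. For $t\ne0$, embed $X$ in a projective space $\mathbb P^M$ by
$$Z_a=t^{-\ell(a)}f_a,$$
and call the image $X_t$. The flat limit $X_0$ is the normal toric variety of $k\Delta$. On it, $Z_a$ is a nonzero multiple of the monomial with exponent $a$.

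Give every fiber the form $\omega_{FS}/k$, which on $X_1$ is $\omega$. The gradient-Hamiltonian flow gives symplectomorphisms $X=X_1\to X_t$ for $0<t\le1$. By definition, $N$ is the torus whose images $N_t$ converge smoothly to the moment fiber $N_0\subset X_0$ over $c$. The variables $z$ in (H) come from the identification $\pi_1(N)=\pi_1(N_0)=\mathbb Z^m$ in which $Z_{a'}/Z_a$ winds $\langle w,a'-a\rangle$ times along the class $w$.

For $t>0$ we identify $X_t$ with $X$ by the holomorphic embedding. The flow then becomes an isotopy of $X$ taking $N$ to $N_t$, and we carry each class $\beta$ along it. This preserves $\partial\beta$, $n_\beta$ and the area $\omega(\beta)$, the last being measured with $\omega_{FS}/k$.

> ¹ To compare conventions: the unimodular map of [FO, §6] sends the $s$-th unit vector to the string parameter $(t_j)$ of the $s$-th cluster variable, an extremal weight vector. For this parameter, $t_j+\sum_{l>j}\langle\alpha_{i_j}^\vee,\alpha_{i_l}\rangle t_l$ equals $1$ if $j\le s$ and $i_j=i_s$, and equals $0$ otherwise. This expression is the sum of the chamber coordinates of [CKLP1] from chamber $j$ down its column. So the chamber coordinates again form the $s$-th unit vector.

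### 3.2. Counting zeros

Away from $\{Z_a=0\}$, the form $\omega_{FS}$ has the primitive
$$\frac1{2\pi}\sum_{a'}\frac{|Z_{a'}|^2}{|Z|^2}\,d\arg\frac{Z_{a'}}{Z_a}.$$
On $N_0$ the weights $|Z_{a'}|^2/|Z|^2$ are constant, and the weighted mean of the points $a'$ is the moment value $kc$. So for any smooth disk $u$ in $\mathbb P^M$ with boundary on $N_0$, Stokes' theorem gives the usual toric area formula
$$u\cdot\{Z_a=0\}=\int u^*\omega_{FS}+\langle\partial u,\,a-kc\rangle.\tag{3}$$

**Lemma.** *Let $f$ be a nonzero section of $K_X^{-k}$. For all small $t>0$, the divisor $\{f=0\}$ misses $N_t$, and every class $\beta$ satisfies*
$$\beta\cdot\{f=0\}=k\,\omega(\beta)+\langle\partial\beta,\,v(f)-kc\rangle.\tag{4}$$

*Proof.* Put $a=v(f)$. Up to a scalar, $f$ is $f_a$ plus a combination of sections $f_{a'}$ with $\ell(a')>\ell(a)$. On $X_t$ its divisor is therefore cut out by a linear form $Z_a+O(t)$. Since $Z_a$ has no zero on $N_0$, this divisor misses $N_t$ for small $t$.

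Represent $\beta$ by a disk with boundary on $N_t$, and attach the cylinder that its boundary sweeps out on the way to $N_0$. This cylinder stays away from $\{Z_a=0\}$, and its area tends to $0$ with $t$. So (3) gives (4) up to an error that tends to $0$. Both sides of (4) are independent of small $t$, so they are equal. ∎

### 3.3. The proof

Apply the Lemma to the sections
$$f=\prod_j(p_jp_j')^k\qquad\text{and}\qquad f\,p_i'/p_i,$$
whose valuations are $kc$ and $kc+c_i$. For small $t$, the Schubert divisors $D_i=\{p_i=0\}$ and $D_i'=\{p_i'=0\}$ miss $N_t$. By (4), the integers $d_i=\beta\cdot D_i$ and $d_i'=\beta\cdot D_i'$ satisfy
$$\sum_i(d_i+d_i')=\omega(\beta),\qquad d_i'-d_i=\langle\partial\beta,c_i\rangle.\tag{5}$$

The functions $p_1,\dots,p_n$ trivialize $q$ over the complement of $\bigcup_i D_i$, and $N$ is isotopic into this complement. Hence $L\cong T\times N$ is a torus. It is monotone by §2.

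Since $X_{s_i}\cdot D_j=\delta_{ij}$, the exact sequence $0\to\pi_2(X)\to\pi_2(X,N)\to\pi_1(N)\to0$ shows that $\beta\mapsto(d_1,\dots,d_n,\partial\beta)$ is an isomorphism onto $\mathbb Z^{n+m}$. Through $\delta$ it gives coordinates on $\pi_1(L)$. In these coordinates, (2) reads
$$W_L(y)=\sum_\beta n_\beta\;y_{\underline1}^{d_1}\cdots y_{\underline n}^{d_n}\;y^{\partial\beta}.$$

Suppose that $n_\beta\ne0$. Then $\omega(\beta)=1$, and $\beta$ is represented by a holomorphic disk with boundary on $N_t$. So the $2n$ integers $d_i,d_i'$ are nonnegative. By the first identity in (5), one of them is $1$ and the rest are $0$. The second identity now gives
$$d_i=\max\bigl(0,-\langle\partial\beta,c_i\rangle\bigr).$$

Thus $W_L$ is obtained from $W_N$ by the rule
$$z^w\longmapsto y^w\prod_i y_{\underline i}^{\max(0,-\langle w,c_i\rangle)}.$$
By (H) and (1),
$$W_L(y)=\sum_\gamma y^{v_\gamma}+\sum_r y_{\underline{i(r)}}\,y^{v_r}.$$
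The substitution $y_j=x_j^{-1}$, $y_{\underline i}=x^{-\mathbf 1_i}$ is triangular with diagonal entries $-1$, so it is a change of basis of $\pi_1(L)$. It turns this expression into $W_{\mathbf i}(x)$. ∎

This completes the proof of Kim's theorems.

## 4. Supplement: proof of Theorem C

The limiting argument below follows the ideas of Nishinou–Nohara–Ueda [NNU] and Galkin–Mikhalkin [GM]; see also [BGM, Theorem 4.4]. The last two papers determine the Newton polytope of the potential and its vertex coefficients, under hypotheses on the degeneration. We argue directly.

Let $V$ be the set of all $v_\gamma$ and $v_r$. These vectors are primitive and pairwise distinct. By (1),
$$\Delta=\{a:\langle w,a-c\rangle\ge-1\text{ for all }w\in V\}.$$
Hence the polar polytope
$$\Delta^*=\{w:\langle w,a-c\rangle\ge-1\text{ for all }a\in\Delta\}$$
is the convex hull of $V$.

Its faces $\langle\cdot,c\rangle=1$ and $\langle\cdot,c\rangle=-1$ are the convex hulls of the $v_\gamma$ and of the $v_r$. These vectors are vertices of the cubes $[0,1]^m$ and $[-1,0]^m$ respectively. So the lattice points of these two faces are exactly the elements of $V$, and each is a vertex of $\Delta^*$.

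**Only exponents in $V$ occur.** Suppose that $n_\beta\ne0$. Positivity of intersections and (4), applied to all the $f_a$, give $\partial\beta\in\Delta^*$. By §3.3,
$$\langle\partial\beta,c\rangle=\sum_i(d_i'-d_i)=\pm1.$$
Hence $\partial\beta\in V$.

**Each $w\in V$ has coefficient one.** The vector $w$ is the primitive inner normal of a facet $F$ of $\Delta$. The corresponding toric chart of $X_0$ is
$$Y=\{Z_a\ne0\text{ for all lattice points }a\in kF\}\cong\mathbb C\times(\mathbb C^*)^{m-1}.$$
In this chart $N_0$ is a product of circles, and $w$ is the class of the first circle.

A holomorphic disk in $Y$ with boundary class $w$ has degree one in the first coordinate and is constant in the others. These disks are regular, have Maslov index two, and form a compact family whose evaluation map has degree $+1$ [Ch, CO]. The degeneration is flat and $Y$ is smooth, so the degeneration is a submersion along $Y$. By the implicit function theorem, this family deforms to a regular family on $(X_t,N_t)$ for small $t$. The deformed family has degree $+1$ and contains all nearby holomorphic disks.

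It remains to show that, for small $t$, there are no other disks of area one with boundary class $w$. Take any sequence of disks on $(X_t,N_t)$ with this area and boundary class, where $t\to0$. Pass to a Gromov limit in $\mathbb P^M$ [Fr]. Gromov compactness applies because diffeomorphisms of $\mathbb P^M$ converging to the identity carry $N_t$ to $N_0$, and $N_0$ lies in a standard Lagrangian torus of $\mathbb P^M$.

The limit lies in $X_0$ and has boundary on $N_0$. Let its nonconstant disk components have areas $A_s>0$ and boundary classes $w_s$. Then $\sum_s A_s\le1$ and $\sum_s w_s=w$. By (3) and positivity of intersections, $w_s/A_s\in\Delta^*$. Thus
$$w=\sum_sA_s\,\frac{w_s}{A_s}+\Bigl(1-\sum_sA_s\Bigr)\cdot0$$
is a convex combination of points of $\Delta^*$.

Since $w$ is a nonzero vertex, $\sum_sA_s=1$ and $w_s=A_sw$ for each $s$. Since $w$ is primitive, each $A_s$ is an integer. So the limit is a single disk without bubbles, and the convergence is smooth after reparametrization.

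For each lattice point $a\in kF$, formula (3) says that $Z_a$ has $k+\langle w,a-kc\rangle=0$ zeros on this disk. The disk therefore lies in $Y$ and belongs to the family above. Hence the convergent subsequence eventually lies in the deformed family.

The coefficient of $z^w$ in $W_N$ is therefore $1$, which proves (H). ∎
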